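\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[a4paper, width=15cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\pal}{\check s}
\newcommand{\eps}{\varepsilon}

\title{Edge-colorings with few palettes -- a polynomial bound for simple graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The palette of a vertex in a proper edge-coloring is the set of colors on its edges. The palette index $\pal(G)$ is the least number of distinct palettes in a proper edge-coloring of $G$. We prove that $\pal(G)\leq \Delta^C$ for every simple graph $G$ of maximum degree $\Delta\geq 2$, where $C$ is an absolute constant. This solves, for simple graphs, a problem of Avesani, Bonisoli, and Mazzuoccolo \cite{ABM}. The earlier general bounds were exponential in $\Delta$, even for bipartite graphs. For multigraphs we obtain a polynomial bound if the multiplicities are bounded, and the bound $\Delta^{O(\log \Delta)}$ in general.

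In terms of scheduling, suppose that certain pairs of people have to meet once and nobody has more than $\Delta$ meetings. Then polynomially many in $\Delta$ different personal timetables suffice, however many people take part.
\end{abstract}

\section{Introduction}

Hor\v{n}\'ak, Kalinowski, Meszka, and Wo\'zniak \cite{HKMW} initiated the study of edge-colorings with few palettes. Given a proper edge-coloring of a graph $G$, the {\it palette} of a vertex is the set of colors on the edges incident to it. The {\it palette index} $\pal(G)$ is the minimum number of distinct palettes, taken over all proper edge-colorings of $G$ with any number of colors. If edges are meetings and colors are hours, then a palette is the timetable of one participant.

A regular graph has palette index $1$ if it is of Class $1$, and at most $\Delta+1$ otherwise. Graphs that are not regular can need more palettes, already of order $\Delta\log\Delta$ for trees \cite{BBM}. A graph with an interval coloring has palette index at most $\Delta^2-\Delta+1$ \cite{ABM}. For further classes of graphs see \cite{BM, CP, HH}.

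Let $\pal(\Delta)$ be the largest palette index of a simple graph of maximum degree at most $\Delta$. The best known bounds were as follows, the upper one being immediate from Vizing's theorem.

\begin{theorem}[Mattiolo, Mazzuoccolo, Tabarelli \cite{MMT}; see also \cite{ABM}]
For odd $\Delta\geq 3$, we have $(\Delta^2+4\Delta-5)/4\leq \pal(\Delta)<2^{\Delta+1}$.
\end{theorem}

For bipartite graphs, Casselgren and Petrosyan \cite{CP} lowered the upper bound to $(\Delta+2)2^{\lceil \Delta/2\rceil}$. Avesani, Bonisoli, and Mazzuoccolo \cite{ABM} posed the problem of bounding the palette index by a polynomial in $\Delta$, see also \cite{CP}. We solve it for simple graphs.

\begin{theorem}\label{main}
There is a constant $C$ such that $\pal(\Delta)\leq \Delta^C$ for all $\Delta\geq 2$.
\end{theorem}

The problem is stated in \cite{ABM} for multigraphs. For these we get the following.

\begin{theorem}\label{multi}
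A loopless multigraph with maximum degree $\Delta\geq 2$ and edge multiplicities at most $p$ has palette index at most $\Delta^{C(1+\log_2 p)}$.
\end{theorem}

We do not obtain a polynomial bound for unbounded multiplicities. Our constant $C$ is very large, so the stronger conjecture $\pal(\Delta)=O(\Delta^2)$ from \cite{CP} also remains open.

To prove Theorem \ref{main} we build a coloring in which every palette can be written down with $O(\log\Delta)$ bits. Most edges are placed in regular or nearly regular bipartite graphs, each with its own block of colors. Decompositions into regular bipartite graphs and a sparse remainder were used for interval colorings by Axenovich and Zheng \cite{AZ}. In our setting a vertex can lie in polynomially many blocks, and the set of these blocks must have a short description. We orient the edges and lower the in-degrees step by step, so that halving them costs every vertex $O(1)$ bits on average. The head of an edge fills a long range of blocks, while its tail uses a few blocks that are determined by a label.

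Section \ref{prelim} collects the tools. In Section \ref{construction} we color oriented graphs of a special form, called jobs, and cut an arbitrary oriented graph into jobs. Theorems \ref{main} and \ref{multi} are proved in Section \ref{proofs}.

\section{Definitions and preliminary results}\label{prelim}

Graphs are finite and simple, logarithms are binary, and $[n]=\{1,\ldots,n\}$. Throughout, $\Delta$ is a sufficiently large power of two and $L=\log\Delta$. All constants in $O(\cdot)$ are absolute, and {\it large} means larger than a suitable absolute constant. Colorings of edges are proper but may be partial. A vertex {\it sees} the colors of its palette.

An edge $xy$ of an oriented graph goes from its {\it tail} $x$ to its {\it head} $y$. An oriented graph has in-degree (out-degree) at most $d$ if all its vertices do. In all our oriented graphs the in-degree is at most $\Delta$, and each vertex has a {\it name} in $[\Delta^2+1]$ such that the in-neighbors of any vertex have distinct names. In a graph of maximum degree at most $\Delta$ such names can be chosen greedily.

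Data attached to the vertices are {\it described by $t$ bits} if each vertex has a binary string of length at most $t$ from which its data can be decoded. The decoding rule may depend on the graph and on the coloring, but not on the vertex. Strings can be concatenated at the cost of a constant factor in length.

We use three classical facts. The first follows from the integrality of flows. The second is the linking property of Mendelsohn and Dulmage \cite{MD}, in the form of the symmetric supply--demand theorem \cite{FF}. The third is due to de Werra \cite{dW}.

\begin{lemma}\label{bip}
Let $H$ be a bipartite graph with parts $X$ and $Y$.
\begin{enumerate}
\item[(i)] Given weights in $[0,1]$ on the edges, there is a random subgraph that contains each edge with probability equal to its weight, and in which every degree is the weighted degree rounded up or down.
\item[(ii)] Let each vertex have an integer lower bound and an integer upper bound, the former not exceeding the latter. Suppose that the degrees of one subgraph obey the lower bounds on $X$ and the upper bounds on $Y$, and those of another obey the upper bounds on $X$ and the lower bounds on $Y$. Then some subgraph obeys all the bounds.
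\item[(iii)] For every $k$, the graph $H$ decomposes into $k$ subgraphs such that a vertex of degree $d$ has degree $\lfloor d/k\rfloor$ or $\lceil d/k\rceil$ in each of them.
\end{enumerate}
\end{lemma}

Given finitely many independent random choices, a {\it count} is a sum of indicator variables that are determined by distinct choices.

\begin{lemma}\label{conc}
Let $s$ be large and consider counts with means at most $s$. Suppose that each count involves at most $\exp(s^{1/4})$ choices and each choice is involved in at most $\exp(s^{1/4})$ counts. Then in some outcome all counts are within $s^{2/3}$ of their means.
\end{lemma}

\begin{proof}
By Chernoff's bound, a count fails with probability at most $2\exp(-s^{1/3}/3)$. Apply the Lov\'asz Local Lemma \cite{AS}.
\end{proof}

For $s\geq L^6$, any bound $\Delta^{O(1)}$ on the two numbers in Lemma \ref{conc} suffices. The next lemma is a local lemma with a column-sum condition, of the kind studied by Harris and Srinivasan \cite{HS}. We give a direct proof.

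\begin{lemma}\label{weighted}
Let $K\geq 1$ and let $V$ be a finite set of independent random variables. Consider finitely many events $B_i$, each of probability at most $p=1/(8K^2)$ and determined by a nonempty set $V_i$ of at most $K$ variables. Let $w_{yi}\geq 0$, where $y$ runs over a finite set, satisfy
$$\sum_i w_{yi}\leq K \mbox{ for all } y, \qquad \sum_y\sum_{i:\,v\in V_i} w_{yi}\leq K \mbox{ for all } v\in V.$$
Then in some outcome $\sum_i w_{yi}1_{B_i}<1$ for all $y$.
\end{lemma}

\begin{proof}
For $U\subseteq V$ and a set $Y$ of indices, let $f_y^U=\max\{0,1-\sum_{i:\,V_i\subseteq U}w_{yi}1_{B_i}\}$ and $Z(U,Y)=\mathbb{E}\prod_{y\in Y}f_y^U$. We show by induction on $|U|+|Y|$ that for $y\in Y$ and $v\in U$,
$$Z(U,Y)\geq \tfrac12 Z(U,Y-y) \quad\mbox{and}\quad Z(U,Y)\geq \left(1-\tfrac1{2K}\right)Z(U-v,Y).$$
By induction, deleting at most $K$ variables from a smaller pair at most doubles $Z$. Also, $f_y^U$ decreases as $U$ grows, and $B_i$ is independent of the variables outside $V_i$. Hence
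\begin{align*}
Z(U,Y-y)-Z(U,Y)&\leq \sum_{i:\,V_i\subseteq U} w_{yi}\,p\,Z(U\setminus V_i,Y-y)\leq 2Kp\,Z(U,Y-y),\\
Z(U-v,Y)-Z(U,Y)&\leq \sum_{y\in Y}\sum_{i:\,v\in V_i\subseteq U} w_{yi}\,p\,Z(U\setminus V_i,Y-y)\leq 4Kp\,Z(U-v,Y).
\end{align*}
This proves both inequalities. In particular $Z(V,Y)\geq 2^{-|Y|}>0$.
\end{proof}

The following lemma spreads given sets evenly over many labels, while spending far fewer bits than a label has. Its first step is the standard random construction of an extractor, a notion due to Nisan and Zuckerman \cite{NZ}.

\begin{lemma}\label{labels}
Let $n\leq\Delta$ be a large integer, $\Delta^{-10}\leq\eps\leq 1$, and $\nu\leq L$. For $i\in[\nu]$, let $M_i\leq\Delta^2$ be a power of two and let $\mathcal S_i$ be a family of sets, each consisting of at most $M_in$ vertices with distinct names. Suppose that no vertex lies in more than $n^2$ members of $\mathcal S_i$. Then each vertex can be given a label in $[M_i]$ for each $i$ such that the following hold.
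\begin{enumerate}
\item[(i)] In each $S\in\mathcal S_i$, every label occurs at most $|S|/M_i+20n^{2/3}$ times, and all but at most $\eps M_i$ labels occur at least $|S|/M_i-20n^{2/3}$ times.
\item[(ii)] The $\nu$ labels of a vertex are described by its name and $O(\log(nL/\eps)+\nu)$ bits.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be the least power of two with $K\geq (nL/\eps)^{10}$. We first choose coarse labels. If $M_i\leq K$, there is just one coarse label. Otherwise put $M=M_i/K$ and give each name a list of $K^5$ independent uniform entries from $[M]$. Let $S'$ be a set of names and $W\subseteq[M]$. The lists of $S'$ have at most
$$(K^5+K^3)|S'||W|/M+K^3(|S'|+|W|)$$
entries in $W$, except with probability $\exp(-K(|S'|+|W|)/2)$. Here we used Chernoff's bound in the form $\Pr(X\geq(1+\gamma)\mathbb EX+t)\leq e^{-\gamma t/2}$ with $\gamma=K^{-2}$. By a union bound, we can fix lists for which the estimate holds for all $S'$ and $W$.

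Let $S\in\mathcal S_i$. By this estimate and Hall's theorem, each entry in the lists of $S$ can be charged either to its vertex or to its value, so that a vertex is charged at most $K^3$ times and a value at most $(K^5+K^3)|S|/M+K^3+1$ times. Each vertex now picks one position in $[K^5]$, uniformly among those that are not charged to it for any $i$ and $S$. This excludes at most $Ln^2K^3$ positions. The entries in the chosen position are its coarse labels.

Since $|S|/M\leq nK$, the mean number of occurrences of a coarse label in $S$ is at most $|S|/M+1$. By Lemma \ref{conc} with $s=2nK$, we may assume that the actual number is at most $|S|/M+\eps K$. These numbers sum to $|S|$, so at most $\eps M$ of them are smaller than $|S|/M-K$.

Next, for $s=nK,nK/2,\ldots,2n$, we append one bit to the $i$th label for every $i$ with $M_in\geq s$. To do so, divide $[\nu]$ into $\lceil\nu/s\rceil$ groups of size at most $s$, and let each vertex pick one random bit per group. Inductively, a current label occurs at most $2s$ times in each set. A bit is involved in at most $2sn^2$ of the new counts. By Lemma \ref{conc} with parameter $2s$, all counts can be halved with error at most $(2s)^{2/3}$. In the end these errors contribute at most $\sum_{j\geq1}2^{1-j}(2^{j+1}n)^{2/3}<13n^{2/3}$, which gives (i). A vertex has used $5\log K+\sum_s\lceil\nu/s\rceil=O(\log K+\nu)$ bits, which gives (ii).
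\end{proof}

Now we show how to complete almost full palettes exactly. The proof splits a bipartite graph recursively, as in the algorithm of Gabow \cite{G}, and inserts new vertices along the way.

\begin{lemma}\label{fill}
There is a constant $C_0$ with the following property. Let $r\geq 4$ be a power of four, $T\geq\log r$ a power of two, $h\geq1$, $d\geq r$, and $hdT^2\leq r^2$. Consider a bipartite graph with parts $X\cup Z$ and $Y$, and a set $Y^*\subseteq Y$, such that
\begin{itemize}
\item vertices in $X$ have degree $r$, and vertices in $Z$ have degree at most $d$,
\item vertices in $Y$ have at most $r$ neighbors in $X$,
\item vertices in $Y^*$ have at least $r-h$ neighbors in $X$ and at least $C_0r/T$ in $Z$.
\end{itemize}
Then all edges at $X$ and some edges between $Z$ and $Y^*$ can be colored with $r$ colors so that every vertex of $Y^*$ sees all colors, and the palettes in $Z$ are described by $O(T)$ bits.
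\end{lemma}

\begin{proof}
Split the set of colors recursively into four equal parts. This gives a tree whose nodes have sizes $s=r,r/4,\ldots,1$. Put
$$h_s=\lceil hs/r\rceil,\qquad \kappa_s=C_0\max\{s/T,\sqrt s\},\qquad \omega_r=d/r,\qquad \omega_s=4 \mbox{ for } s<r.$$
A node of size $s$ receives two subgraphs $H$ and $P$, and all these subgraphs for one size $s$ are edge-disjoint. In $H$, vertices of $X\cup Z$ have degree $0$ or $s$, and vertices of $Y$ have degree at most $s$. The {\it deficiency} of $y\in Y^*$ is $s-\deg_H(y)$, and it is at most $h_s$. The graph $P$ joins vertices of $Z$ that are isolated in $H$, called {\it probes}, to vertices of positive deficiency. In $P$, probes have degree at most $\omega_ss$ and deficient vertices have degree at least $\gamma_s\kappa_s$, where $1/2\leq \gamma_s\leq 1$. At the root, $H$ consists of the edges at $X$, and $\gamma_r=1$. A node is treated in two steps.

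{\it Insertion.} Call a set $Z'$ of probes usable if $P$ has a subgraph in which the probes in $Z'$ have degree $s$, the other probes have degree $0$, and no degree in $Y^*$ exceeds the deficiency. Take a maximal usable set $Z'$. Let $Y'$ consist of the vertices with at least $\omega_sh_s$ neighbors in $Z'$ in the graph $P$. Spread the deficiency of each $y\in Y'$ evenly over its edges to $Z'$. An edge gets weight at most $1/\omega_s$, so a probe gets weight at most $s$. By Lemma \ref{bip}(i) and (ii), we can choose the subgraph witnessing that $Z'$ is usable so that every degree in $Y'$ equals the deficiency.

Add this subgraph to $H$. Delete from $P$ the set $Z'$ and all vertices that are no longer deficient. By the maximality of $Z'$, every remaining probe has degree less than $s$. A vertex that is still deficient is not in $Y'$, so it has lost fewer than $\omega_sh_s$ edges of $P$.

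{\it Splitting.} If $s>1$, divide $H$ among the four children by Lemma \ref{bip}(iii). The new deficiencies are at most $h_{s/4}$. Discard edges of $P$ until no degree in $Y^*$ exceeds $\kappa_s$. Each probe chooses one random child if $s>T^2$, and two random children if $s\leq T^2$. An edge $zy$ of $P$ goes to a child if $z$ chose it and $y$ is deficient in it. If $s\leq T^2$, then $h_s=1$ and $y$ is deficient in only one child. So no edge goes to two children.

A probe chooses a given child with probability $\kappa_{s/4}/\kappa_s$. By Lemma \ref{conc} with parameter $\kappa_s$, we can take $\gamma_{s/4}=\gamma_s-\omega_sh_s/\kappa_s-4\kappa_s^{-1/3}$. There are at most $T$ sizes $s$, so the losses, including the one at $s=1$, sum to at most
$$\frac{hdT}{C_0r^2}+\sum_s\left(\frac{4hT}{C_0r}+\frac{4}{C_0\sqrt s}+\frac{4}{C_0^{1/3}s^{1/6}}\right)<\frac12$$
if $C_0$ is a large integer.

After the insertion at a leaf, $P$ has no edges, while a deficient vertex would still have positive degree in $P$. So no vertex is deficient. The graphs $H$ at the leaves are the desired color classes. The palette of $z\in Z$ is the union of the nodes at which $z$ was inserted. It is determined by the subtree of nodes at which $z$ was a probe, together with one bit per node. This subtree has at most $\log r+2T$ nodes.
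\end{proof}

Finally, a small number of missing colors can be supplied one edge at a time. In a partially colored oriented graph, a {\it reserve} of a vertex $y$ is a set of uncolored edges with head $y$.

\begin{lemma}\label{absorb}
Consider edge-disjoint reserves such that each vertex is a tail in at most $\rho$ of them. Suppose that to each reserve, say with $\sigma$ edges, we assign at most $\sigma/(2\rho)$ colors. Suppose that each of these colors is seen neither by the head nor by more than half of the tails of this reserve. Then some reserve edges can be colored so that every vertex gains all but at most one of the colors assigned to its reserves, and at most one other color.
\end{lemma}

\begin{proof}
We may assume that no color is assigned to two reserves of the same vertex. Let each assigned color spread weight $1$ evenly over those tails of its reserve that do not see it. A vertex receives total weight at most $1$. By Hall's theorem we can choose distinct such tails, and we color the corresponding edges. The only possible conflict is between the unique new out-edge of a vertex and one of its new in-edges. Uncolor all such in-edges.
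\end{proof}

\section{Construction of the coloring}\label{construction}

\subsection{Jobs and their colorings}

Put $A=100$. Let $b\leq\Delta$ be a large integer, $g=b^{1/100}$, and $m$ a positive integer with $2^m\leq g$. Let $D\leq\Delta^2$ and $D_j=D/2^j$, where $D_m\geq\Delta^{0.99}$. A {\it $(b,m,D)$-job} is an oriented graph decomposed into subgraphs $F_1,\ldots,F_m$ such that
\begin{enumerate}
\item[(J1)] every nonzero in-degree in $F_j$ lies between $D_j$ and $AD_j$,
\item[(J2)] every nonzero out-degree in $F_j$ lies between $b/g$ and $\min\{b,AD_j\}$,
\item[(J3)] the in-degree and the out-degree of each vertex drop by a factor of at most $A$ from $F_j$ to $F_{j+1}$.
\end{enumerate}

\begin{lemma}\label{job}
Consider $\nu\leq L$ jobs with the same $b$ and $m$, and let $\Delta^{-3}\leq\eps\leq1/b$. Let some vertex sets of size at least $L^3$ be called {\rm guarded}, with no vertex in more than $b$ of them. Then each job has a partial coloring with $O(D)$ colors such that the following hold.
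\begin{enumerate}
\item[(a)] The uncolored edges form a graph of in-degree at most $2AD_m$.
\item[(b)] Each head has a {\rm target set} of colors, described by $O(m)$ bits. Its in-edges use only target colors, and they miss at most $\eps D$ of them.
\item[(c)] The set of colors on the out-edges of a vertex is described by its name, a string of $O(\log(L/\eps)+\nu)$ bits common to the $\nu$ jobs, and $O(\log b)$ further bits.
\item[(d)] No color is seen by more than half of the vertices of a guarded set.
\end{enumerate}
\end{lemma}

\begin{proof}
The jobs are treated separately, except for one application of Lemma \ref{labels}. Consider a nonempty job. Let $R=2^{20}$, $\pi=1-1/g$, $\eta=b^{3/4}$, and let $r$ be the power of four with $b/(4g^3)<r\leq b/g^3$. Choose a power of two $M$ such that the numbers
$$c_j=\frac{2^{-j}M(r-\eta)}{\pi(1-1/R)}\qquad\mbox{satisfy}\qquad \frac{D_j}{R^2}\leq c_j<\frac{2D_j}{R^2}.$$
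Since $AD_m\geq b/g$, we have $2^m\leq M\leq D$.

\medskip
\noindent{\bf Step 1: Distributing the edges to slots.}
No edge is colored in this step. By Lemma \ref{conc} with $s=\Delta$, we give each vertex a {\it duty stage} in $[m]$ so that every head $y$ of $F_j$ has a set $N_j(y)$ of at least $D_j/(2m)$ in-neighbors in $F_j$ with duty stage $j$.

We go through stages $j=1,\ldots,m$. Let $P_j$ consist of $F_j$ and the edges carried over from stage $j-1$. We maintain that all in-degrees and out-degrees in $P_j$ are at most twice those in $F_j$. The {\it slots} of stage $j$ are the tuples $(j,a,a',i)$ with distinct $a,a'\in[R]$ and $i\in\mathbb Z_{R^4}$. Their number $q$ satisfies $R^5\leq q\leq R^6$.

Give each vertex a random {\it symbol}, consisting of a {\it role} in $[R]$ and a {\it shift} in $\mathbb Z_{R^4}$. A set is {\it balanced} if the proportion of each symbol in it is between $1/(2R^5)$ and $2/R^5$. A set of size at least $\log^2b$ is unbalanced with probability at most $b^{-10}$. A tail is {\it bad} if its out-neighborhood in $P_j$ is unbalanced. Call the guarded sets, the sets $N_j(y)$, and the nonempty in-neighborhoods in $P_j$ {\it big}, and cut each big set into groups of size between $\log^2b$ and $3\log^2b$.

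We require that each head has fewer than $D_j/b$ bad in-neighbors, and that in each big set the proportion of unbalanced groups is less than $1/R$. Write these requirements as in Lemma \ref{weighted}. The weights of one requirement sum to at most $\max\{2Ab,R\}$. The weights involving one symbol sum to at most $2AD_j\cdot2b\cdot b/D_j+4bR$. So the lemma applies with $K=b^3$, and we fix such symbols. In a big set, each role now has proportion between $1/(3R)$ and $5/R$. We discard the edges of $P_j$ with a bad tail.

Let $y$ be a head with symbol $(a',i)$, let $a\neq a'$, and let $n$ be the number of remaining in-edges of $y$ whose tails have role $a$. Then $D_j/(4R)\leq n\leq2AD_j$. The slots $(j,a,a',i+l)$ with $1\leq l\leq\lfloor n/c_j\rfloor$ are called {\it slots of $y$}; note that $n/c_j\leq2AR^2$. Each of the $n$ edges is to be {\it offered} to each of these slots with probability $c_j/n$, and to at most one slot. It is offered to none with probability at most $c_j/n\leq8/R$.

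The tails make the offers independently, each using Lemma \ref{bip}(i) for the graph between its out-edges and the slots. So the number of edges that a tail offers to a slot is within $1$ of its mean. Suppose that a tail is not bad and has role $a$ and out-degree $d$ in $P_j$. By balance, for every slot $(j,a,a',i)$ this mean lies between $d/(4AR^7)$ and $4Ad/R^3$.

A tail with duty stage $j$ picks one of the $q$ slots uniformly at random. The edges that it offers to this slot become {\it spare edges} of the slot. Put $\theta=(1-1/R)/(1-1/q)$ for such a tail, and $\theta=1-1/R$ for all other tails. Call an integer {\it round} if it equals $l2^k$ with $l\in[R^2]$ and $k\geq0$. If a tail offers $n'>0$ edges to a slot that it has not picked, it {\it commits} a uniformly random subset of them to the slot. The size of this subset is one of the two round numbers adjacent to $\theta n'$, chosen with mean $\theta n'$. It lies between $(1-2/R)n'$ and $n'$. An offered edge is thus committed with probability exactly $1-1/R$.

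For each slot of $y$, at least $D_j/(7mR)$ vertices of $N_j(y)$ have the right role and are not bad. Each of them gives $y$ a spare edge with probability at least $c_j/(2AD_jR^6)$. By Lemma \ref{conc} with $s=\Delta$, we may assume that in each of its slots $y$ has
\begin{equation}\label{heads}
(1-1/R)c_j\pm\Delta^{2/3}\mbox{ committed edges, and between } \frac{c_j}{mR^8}\mbox{ and }2c_j\mbox{ spare edges.}
\end{equation}
The number $f$ of edges that a tail commits to a slot is either $0$, or round with
\begin{equation}\label{tails}
d/R^8\leq f\leq 5Ad/R^3\leq\min\{b,c_j/2\}.
\end{equation}
Edges that are neither discarded nor committed, including the spare ones, are carried over. By the estimates above, they form a proportion of at most $20/R$ of each in-degree and each out-degree in $P_j$. Together with (J3), this maintains the assumption on $P_{j+1}$.

\medskip
\noindent{\bf Step 2: Choosing the blocks.}
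Let $U$ be the minimum of $M$ and $2^{\lceil 5\log g\rceil}$, and put $p_j=U/2^j$. We regard a label in $[M]$ as a pair consisting of a {\it class} in $[M/U]$ and a {\it position} in $[U]$. For each slot of stage $j$ and each class we provide $p_j$ {\it blocks} of $r$ new colors, indexed by $\mathbb Z_{p_j}$. A slot has $2^{-j}Mr=O(D_j)$ colors, so there are $O(D)$ colors in all. The target set of $y$ consists of all colors of its slots. It is described by $O(1)$ bits per stage.

For each head $y$ and each of its slots, consider the following sets of in-neighbors of $y$: the tails of its spare edges, and, for each round $f$, the set $S_f$ of those tails of its committed edges that commit exactly $f$ edges to the slot. These sets have size at most $2c_j\leq Mb$, and a vertex lies in at most $2mb\leq b^2$ of them. Apply Lemma \ref{labels} to these families for all $\nu$ jobs, with $n=b$ and with $\eps/b^3$ in place of $\eps$.

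A class is {\it exceptional} for $y$ if it contains a label for which the lower estimate of that lemma fails for one of the sets of $y$. There are at most $b$ nonempty such sets, and a class has at most $mqUr\leq b^2$ colors. Thus the exceptional classes of $y$ contain at most $\eps M\leq\eps D$ colors.

A tail that commits $f$ edges to a slot of stage $j$ is allotted $k_f=\lceil\pi f/r\rceil$ cyclically consecutive blocks of this slot in its own class, starting at its position modulo $p_j$. We have $k_f\leq p_j$. Indeed, if $U=M$ then $p_jr\geq c_j/2\geq f$, and otherwise $p_jr\geq g^4r\geq b\geq f$. By (\ref{tails}) and (J2) we also have $f\geq2gr$, and so $k_fr\leq f-r$.

\medskip
\noindent{\bf Step 3: Coloring.}
Fix a class and consider only edges whose tails are in this class. We color the slots one by one, in the order of the stages. Spare edges of a tail will be colored in a single block only. So when we reach a slot to which a tail commits $f$ edges, some $f'\geq f-r$ of these are still uncolored. With probability $\pi f'/(k_fr)\leq1$, the tail puts $r$ random ones of these $f'$ edges into each of its blocks; otherwise it does nothing. Each of the edges lands in each of these blocks with probability $\pi/k_f$. A tail with spare edges in the slot puts all of them into one random block.

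Consider a head $y$ for which this is one of its slots, and a block. If no committed edge of $y$ were colored yet, then by (\ref{heads}) the mean number of its committed edges in the block would be
$$\sum_f\frac{\pi}{k_f}\cdot k_f2^j\left(\frac{|S_f|}{M}\pm20b^{2/3}\right)=r-\eta\pm\eta/2.$$
Here we used that there are $O(\log b)$ values of $f$, that $2^j\leq g$, and that $\Delta^{2/3}/c_j=O(b^{-0.32})$. If the class is exceptional for $y$, only the upper estimate is claimed. If $\ell$ committed edges of $y$ are already colored, the means for the $p_j$ blocks decrease by at most $\ell$ in total.

By Lemma \ref{conc} with $s=b$, we may assume that $y$ has at most $r$ committed edges in each block. If the class is not exceptional for $y$, we may also assume the following. The shortfall from $r$ is at most $2\eta+\ell$ in each block and at most $2\eta p_j+\ell$ in all blocks together. Moreover, by (\ref{heads}), $y$ has at least $r/(3mR^8)$ spare edges in each block.

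We shall make up exactly this shortfall with spare edges. To bound $\ell$, count the in-edges of $y$ that have been colored as spare edges and are not committed to a slot treated so far. Treating a slot decreases this number by $\ell$ and increases it by at most $2\eta p_j+\ell$. So it never exceeds $2\eta Umq\leq b^{0.81}$, and neither does $\ell$.

Now apply Lemma \ref{fill} to each block. Here $X$ and $Z$ are the tails of its committed and spare edges, $Y$ is the set of vertices having this slot, and $Y^*$ consists of those for which the class is not exceptional. The sets $X$ and $Z$ are disjoint, and tails and heads have different roles. Take $h=b^{0.82}$, $d=2b$, and a power of two $T=O(\log b)$ with $T\geq\max\{\log r,3C_0mR^8\}$. Then $hdT^2\leq r^2$, since $r>b^{0.97}/4$.

\medskip
It remains to check (a)--(d). A head sees all its target colors outside its exceptional classes, which gives (b). A color is seen only by vertices of two roles in its stage, which gives (d). By (\ref{heads}), a slot has at least $\pi$ times as many colors as $y$ has committed edges in it. Also, at most $D/b$ in-edges of $y$ are discarded, and at most $D_m$ are left after stage $m$. So at most $AD/g+\eps D+D/b+D_m\leq2AD_m$ of its in-edges stay uncolored, which gives (a).

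For (c), the colors on the out-edges of a tail are determined by its label, its numbers $f$, one bit per slot, and $O(\log b)$ bits for its spare edges. By (\ref{tails}), each $f$ has $O(1)$ possible values once we know $\lfloor\log d_j\rfloor$, where $d_j$ is the out-degree in $F_j$. From the first stage with $d_j>0$ on, these integers lie in $[0,\log b]$ and, by (J3), decrease by $O(1)$ per stage. So their total variation is $O(\log b)$, and $O(\log b)$ bits describe them.
\end{proof}

\subsection{Construction and properties of the schedule}\label{schedule}

A job allows only a narrow range of out-degrees, and about $\log L$ such ranges occur. Treating them one after another would cost about $L\log L$ bits. We therefore treat all ranges together, in such a way that a vertex pays for only $O(1)$ of them at any time.

Relative to a number $N'$, a head has {\it scale} $i$ if its in-degree lies in $(N'2^{-i},N'2^{1-i}]$. An oriented graph is {\it $B$-supported} if for each tail the least scale among its out-neighbors is attained at least $B$ times.

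\begin{lemma}\label{peel}
Let $\lambda$ be a positive integer and $B>0$. An oriented graph of in-degree at most $N'$ decomposes into a $B$-supported graph $H$ whose heads have scales at most $\lambda$, a graph $\Gamma^\downarrow$ of out-degree at most $\lambda B$, and a graph $\Gamma^\uparrow$ of in-degree at most $N'2^{-\lambda}$.
\end{lemma}

\begin{proof}
Round $i=1,\ldots,\lambda$ starts with a graph of in-degree at most $N'2^{1-i}$. As long as possible, move the out-edges of a tail of out-degree less than $B$ to $\Gamma^\downarrow$, or postpone the in-edges of a head of in-degree at most $N'2^{-i}$ to the next round. Add what is left to $H$. Its heads have scale $i$ and no postponed in-edges, and its tails have out-degree at least $B$. The edges postponed in the last round form $\Gamma^\uparrow$.
\end{proof}

Let $\Gamma$ be an oriented graph of in-degree at most $N\leq\Delta$ and out-degree at most $d$. We use {\it levels} $k=1,\ldots,k^*$, level $1$ being the highest, with parameters
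$$\mu_{k+1}=\lfloor0.999\mu_k\rfloor,\qquad\lambda_k=3000\mu_k,\qquad b_k=2^{10^5\lambda_k}.$$
Here $\mu_1$ is the least integer with $b_1\geq2d$, and $k^*$ is such that $\mu_{k^*}$ is large. Then
\begin{equation}\label{levels}
\lambda_k\geq\lambda_{k+1}+3\mu_k,\qquad2\lambda_{k+1}\geq\lambda_k+3\mu_k,\qquad b_k^{0.998}\leq b_{k+1}\leq b_k^{0.999}.
\end{equation}
Put $N_t=N2^{\lambda_1-t}$. The schedule runs at times $t=0,1,\ldots,\tau$, where $\tau\geq\lambda_1$ satisfies
\begin{equation}\label{room}
N_{\tau+7\lambda_1}\geq\max\{\Delta^{0.99},b_1L^3\}.
\end{equation}
Each level has a {\it store} of edges. At first all of $\Gamma$ is in the store of level $1$. Level $k$ sends edges {\it down} to level $k+1$ and {\it up} to level $\max\{k-1,1\}$. Edges arrive at the end of the time step in which they are sent.

Level $k$ {\it acts} at the times $t$ divisible by $\mu_k$. We shall check that at these times
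\begin{equation}\label{store}
\mbox{its store has in-degree at most $N_{t+\lambda_k}$ and out-degree at most $b_k/2$.}
\end{equation}
Write $\lambda=\lambda_k$, $b=b_k$, $B=b^{0.995}$, and $N'=N_{t+\lambda}$. The action opens a {\it task}, which consists of a graph $H$ and an initially empty graph $S$. The tails of $H$ are the {\it members} of the task. The task is {\it sweeping} at the times in $[t+2\lambda,t+3\lambda)$ and is {\it executed} at time $t+3\lambda$. The action has two parts.
\begin{enumerate}
\item Every edge of the store whose tail is a member of a currently sweeping task of a higher level is moved to the graph $S$ of one such task.
\item The rest of the store is decomposed by Lemma \ref{peel}. This defines $H$. The graph $\Gamma^\downarrow$ is sent down and $\Gamma^\uparrow$ is sent up.
\end{enumerate}
For the last level there are two variants. In the {\it open} schedule, the edges sent down by level $k^*$ are removed. In the {\it closed} schedule, part 2 at level $k^*$ is replaced by the following. Let $H$ be the whole rest of the store, and let $n$ be its largest in-degree. For each tail $x$, add $n-1$ dummy tails and $\lceil B\rceil$ dummy heads, and join $x$ and these tails to all these heads. The dummy tails get distinct names other than that of $x$. Now $H$ is $B$-supported and has out-degree at most $b$. Dummies are deleted after the execution. Note that $S$ stays empty at level $k^*$.

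By (\ref{store}) for the lower levels, $S$ has in-degree at most $\sum_{t'\geq t+2\lambda}\sum_{i>k}N_{t'+\lambda_i}\leq N'2^{-\lambda}$ and out-degree at most $\lambda\sum_{i>k}b_i\leq b/2$. In particular, all heads of $S$ have scales greater than $\lambda$.

To execute the task, put $m=5\lambda$ and $D=N'/4$. Consider an edge of $H$ or $S$ whose head has scale $i$ in that graph. Put it into $F_j$ with probability $2^{i-j-1}$ for $i\leq j\leq m+1$, and into no $F_j$ with the remaining probability. Each tail does this independently, using Lemma \ref{bip}(i), and we apply Lemma \ref{conc} with $s=\Delta$ to the in-degrees.

A nonzero mean in-degree in $F_j$ lies between $2D_j$ and $8D_j$. A nonzero mean out-degree is at least $B2^{-m-1}$, since $H$ is $B$-supported and all tails of $S$ are members. No mean drops by more than a factor of $2$ from $F_j$ to $F_{j+1}$. In view of (\ref{room}), the graphs $F_1,\ldots,F_{m+1}$ satisfy (J1)--(J3).

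We color the job $F_1,\ldots,F_m$ by Lemma \ref{job} with new colors; the number $\eps$ and the guarded sets will be specified later. Some edges of $F_{m+1}$ may be removed to serve as reserves. The other uncolored edges of the task are sent up. Their in-degree is at most $100N'2^{-m}\leq N_{t+5\lambda}$.

\begin{lemma}\label{sched}
In both variants, (\ref{store}) holds throughout, and there are $O(\tau)$ tasks. Moreover,
\begin{enumerate}
\item[(i)] the edges of $\Gamma$ left in stores and unexecuted tasks after time $\tau$ form a graph of in-degree at most $N2^{4\lambda_1-\tau}$,
\item[(ii)] for each vertex $x$, the sum of $\log b_k$ over the executed tasks with member $x$ is $O(\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (\ref{store}) by induction on $t$; it is clear for $t=0$. A graph sent up by level $i$ at time $t'$, whether in an action or in an execution, has in-degree at most $N_{t'+2\lambda_i}$ and out-degree at most $b_i$. When level $k$ acts at time $t>0$, its store consists of graphs sent since time $t-\mu_k$. At most one of them was sent down and at most $4\mu_k$ were sent up. By (\ref{levels}), each has in-degree at most $N_{t+\lambda_k+2\mu_k}$. This gives the bound on the in-degree. The out-degree is at most $d$ if $k=1$, and otherwise at most $\lambda_{k-1}b_{k-1}^{0.995}+4\mu_kb_{k+1}\leq b_k/2$.

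The number of tasks is at most $\sum_k(1+\tau/\mu_k)=O(\tau)$. After time $\tau$, each store has in-degree at most $N_\tau$ by the same estimate. Each of the at most $\mu_1$ levels has at most $9000$ unexecuted tasks, each of in-degree at most $2N_{\tau-2\lambda_1}$. The total is at most $N_{\tau-3\lambda_1}$, which gives (i).

For (ii), associate with each executed task with member $x$ the interval $[t+2.5\lambda_k,t+3\lambda_k)\subseteq[0,\tau]$, where $k$ is its level and $t$ is its opening time. Suppose that this interval meets the interval of another such task, opened at time $t'$ at a level $i$ with $6\lambda_i\leq\lambda_k$. Then $t'\in[t+2\lambda_k,t+3\lambda_k)$. So all out-edges of $x$ were swept from the store of level $i$ before the second task was formed, a contradiction. Hence the intervals through one point come from $O(1)$ levels, and each level contributes $O(1)$ of them. Their total length is thus $O(\tau)$.
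\end{proof}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ have maximum degree at most $\Delta$, and fix names for its vertices. We regard subgraphs as spanning, and count the empty palette. Using disjoint sets of colors, we see that $\pal(G_1\cup G_2)\leq\pal(G_1)\pal(G_2)$ for edge-disjoint graphs $G_1$ and $G_2$. Call a subgraph {\it cheap} if its palette index is $\Delta^{O(1)}$. This is the case if it has a coloring whose palettes are described by $O(L)$ bits. We remove cheap subgraphs from $G$ in three steps.

\begin{claim}\label{c1}
The graph $G$ decomposes into a cheap graph and a graph that has an orientation of out-degree at most $\Delta^{0.9995}$.
\end{claim}

Let $m=\lfloor L/1000\rfloor$, $B=\Delta^{0.995}$, and $\Delta_j=\Delta2^{1-j}$. We first build a job fractionally. All edges start with weight $1$, and $X_0=Y_0=\emptyset$. At the start of stage $j\in[m]$, all weighted degrees will be at most $\Delta_j$. Put $X=Y=V(G)$ and repeat the following operations as long as possible.
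\begin{itemize}
\item Delete from $Y$ a vertex outside $Y_{j-1}$ whose edges to $X$ have total weight less than $\Delta_j/4$.
\item Delete from $X$ a vertex outside $X_{j-1}$ whose edges to $Y$ have total weight less than $B$. This vertex {\it marks} these edges for the current stage.
\end{itemize}
Let $X_j$ and $Y_j$ be the resulting sets. Each marked edge gives $3/4$ of its weight to the {\it remainder}, oriented away from a vertex that marked it. Then each edge that can be oriented from $X_j$ to $Y_j$ gives half of its current weight to $F_j$, divided equally among its one or two such orientations.

Every edge at a vertex of $Y_j$ is marked or leads to $X_j$, so it loses at least half of its weight. At a vertex outside $Y_j$, the unmarked edges have weight less than $\Delta_j/4$. Thus all weighted degrees drop to at most $\Delta_{j+1}$.

For $y\in Y_j$, let $\alpha_j$ be the weight of its edges to $X_j$ at the start of stage $j$. Only $y$ can mark these edges, so $\alpha_{j+1}\geq(\alpha_j-B)/2$. We have $\alpha_j\geq\Delta_j/4$ in the first stage with $y\in Y_j$, and hence $\alpha_j\geq\Delta_j/4-B$ from then on. So the weighted in-degree of $y$ in $F_j$ lies between $\Delta_j/17$ and $\Delta_j/2$.

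For $x\in X_j$, let $\beta_j$ be the weight of its edges to $Y_j$ at the start of stage $j$. We have $\beta_j\geq B$ in the first stage with $x\in X_j$, and $\beta_{j+1}\geq\beta_j/8$. The weighted out-degree of $x$ in $F_j$ lies between $\beta_j/16$ and $\beta_j/2$.

The weight left after stage $m$ goes to the remainder with an arbitrary orientation. Now each edge independently chooses a destination and an orientation, with its weights as probabilities. By Lemma \ref{conc}, all degrees can be kept within $\Delta^{2/3}$ of their means. Then $F_1,\ldots,F_m$ form a $(\Delta,m,\Delta/10)$-job. Apply Lemma \ref{job} with $\nu=1$, $\eps=\Delta^{-2}$, and no guarded sets. No target color is missed, so the colored graph is cheap. Reverse the uncolored edges of the job and add them to the remainder. Its out-degree is then $O(mB+\Delta2^{-m})=O(\Delta^{0.999})$. This proves the claim.

\begin{claim}\label{c2}
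An oriented subgraph of $G$ of out-degree at most $\Delta^{0.9995}$ decomposes into a cheap graph, a graph of in-degree at most $\Delta^{1-10^{-6}}$, and a graph of out-degree at most $L^5$.
\end{claim}

Run the open schedule with $N=\Delta$, $d=\Delta^{0.9995}$, and $\tau=5\lambda_1$, where $k^*$ is the last level with $b_{k^*}\geq L^2$. We have $b_1=O(d)$ and $N_{\tau+7\lambda_1}\geq\Delta^{0.9998}$, so (\ref{room}) holds.

Just before a job of level $k$ is colored, we take from $F_{m+1}$ a reserve of $\sigma=\lfloor D_{m+1}/b_k\rfloor$ edges for each head of the job, using each tail at most once. This is possible by Lemma \ref{bip}(iii), applied to the bipartite graph between tail copies and head copies of the vertices. Note that $\sigma\geq\max\{L^3,D/b_k^2\}$. In all, a vertex is a tail in $\rho=O(L)$ reserves. We color the job with $\nu=1$ and $\eps=b_k^{-5}$, and guard the sets of tails of all reserves taken so far.

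Let $\sigma(y)$ be the largest size of a reserve of $y$ at the end, or $0$ if there is none. Call a job {\it small for $y$} if its parameter $D$ is at most $\sigma(y)/L^4$, whether or not $y$ takes part in it. A job executed at time $t$ has $D\geq N_t$, and its reserves have size less than $N_t$. So the small jobs of $y$ were colored after a largest reserve of $y$ had been taken, when its tails were already guarded. Together these jobs have $O(\sigma(y)/L^3)$ colors.

To each reserve of $y$, assign those target colors of $y$ in its job that $y$ does not see. There are at most $\eps D\leq\sigma/L^6$ of them. To one largest reserve, assign also all colors of the small jobs that $y$ does not see. By Lemma \ref{job}(d), Lemma \ref{absorb} applies. Afterwards, up to two colors, the palette of $y$ is the union of the following sets.
\begin{itemize}
\item All colors of its small jobs. These are determined by $\sigma(y)$.
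\item Its target sets in the other jobs. Such a job of level $k$ has $\sigma(y)/L^4<D\leq b_k^2\sigma(y)$. Since $b_k\geq L^2$, and $D$ drops by the factor $2^{\mu_k}$ from one job of level $k$ to the next, there are $O(1)$ such jobs per level. So these target sets take $O(\sum_k\lambda_k)=O(L)$ bits.
\item The colors on its out-edges in all jobs. By Lemmas \ref{job}(c) and \ref{sched}(ii), these are described by its name and $O(\tau)=O(L)$ bits.
\end{itemize}
Another $O(L)$ bits specify the jobs involved and the two exceptional colors. Thus the colored graph is cheap.

By Lemma \ref{sched}(i), the edges left in the schedule have in-degree at most $\Delta2^{-\lambda_1}\leq\Delta^{1-10^{-6}}$. The edges removed at level $k^*$ and the uncolored reserve edges have out-degree at most $(\tau+1)b_{k^*}+\rho\leq L^5$, as $b_{k^*}\leq L^3$. This proves the claim.

\begin{claim}\label{c3}
An oriented subgraph of $G$ of out-degree at most $L^5$ decomposes into a cheap graph and a graph of in-degree at most $\Delta^{0.995}$.
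\end{claim}

The in-edges of all vertices of in-degree at most $\Delta^{0.995}$ form the second graph. We show that the rest is cheap. Put $N^{(w)}=\Delta/L^w$. A remaining head and its in-edges belong to {\it window} $w$ if its in-degree lies in $(N^{(w+1)},N^{(w)}]$. There are $\nu\leq L/\log L$ nonempty windows. By Lemma \ref{bip}(iii), we can remove a reserve of at least $N^{(w)}/L^7$ edges for each head in window $w$, using each tail at most once in total. The sets of tails of these reserves are guarded.

Run the closed schedule in each window, with $N=N^{(w)}$, $d=L^5$, $\tau=4\lambda_1+\lceil40\log L\rceil=O(\log L)$, and $\mu_{k^*}=O(1)$. Clearly (\ref{room}) holds. We run these schedules simultaneously. The $\nu$ jobs with the same level and time are colored by one application of Lemma \ref{job} with $\eps=L^{-10}$.

The common strings in Lemma \ref{job}(c) have total length $O(\tau(\log L+\nu))=O(L)$. By Lemma \ref{sched}(ii), the further bits add up to $O(\nu\tau)=O(L)$. A tail has $O(1)$ edges in a job of level $k^*$, so deleting the dummies costs $O(1)$ bits per job. A vertex is a head in only one window, so its target sets take $O(\tau\log L)$ bits. Every job in window $w$ has $D\leq LN^{(w)}$. Hence a head in this window misses $O(\tau N^{(w)}/L^9)$ target colors.

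By Lemma \ref{sched}(i), the graph $\Gamma_w$ left in the schedule of window $w$ has in-degree at most $N^{(w)}/L^{40}$. We color it directly. Let $M_w$ be the least power of two that is at least this bound. By Lemma \ref{conc} with $s=L^6$, there are numbers $u(x)\in[\Delta]$ such that, for every $w$, each residue modulo $M_w$ occurs at most $2L^4$ times in each in-neighborhood of $\Gamma_w$. By the same lemma with $s=\Delta$, there are numbers $a(x)\in[10]$ such that no value occurs on more than a quarter of a guarded set.

Join two vertices if they are adjacent in $\Gamma_w$, or if they have the same residue and a common out-neighbor in $\Gamma_w$. All subgraphs of this auxiliary graph have average degree $O(L^9)$, so it has a proper vertex-coloring $\phi_w$ with $L^{10}$ colors. Give an edge $xy$ of $\Gamma_w$ the new color
$$\big(w,\ u(x)\bmod M_w,\ \phi_w(x),\ a(x),\ a(y),\ i\big),$$
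where $i=1,2,\ldots$ numbers the out-edges of $x$ in $\Gamma_w$ with a given value of $a(y)$. This coloring is proper. It draws on at most $N^{(w)}/L^{20}$ colors for window $w$, and none of them is seen by more than half of a guarded set. The colors on the out-edges of $x$ are described by $u(x)$ and $O(\log L)$ bits per window, so by $O(L)$ bits.

To the reserve of a head in window $w$, assign all of its target colors and all of these new colors of window $w$ that it does not see. Lemma \ref{absorb} applies with $\rho=1$. Afterwards all palettes are described by $O(L)$ bits.

The uncolored reserve edges form a graph of out-degree at most $1$. Such a graph has a proper vertex-coloring with three colors, and sorting its edges by the color of the head gives three star forests. Each of these has palette index at most $2\Delta+1$. This proves the claim.

\medskip
By the three claims, $G$ decomposes into a cheap graph and a graph of maximum degree at most $3\Delta^{1-10^{-6}}$. Therefore $\varphi(L)=\log\pal(2^L)$ satisfies
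$$\varphi(L)\leq O(L)+\varphi\big(\lfloor(1-10^{-7})L\rfloor\big)$$
for all large $L$. It follows that $\varphi(L)=O(L)$. Since $\pal(\Delta)$ is nondecreasing in $\Delta$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{multi}]
For $0\leq i\leq\log p$, let $G_i$ be the simple graph formed by the pairs whose multiplicity has binary digit $1$ in position $i$. Color $G_i$ by Theorem \ref{main}, and replace each edge by $2^i$ parallel edges and each color by $2^i$ new colors. This does not change the number of palettes. The given multigraph is the edge-disjoint union of the resulting at most $1+\log p$ multigraphs, and the numbers of palettes multiply.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} N. Alon and J. Spencer, {\it The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{ABM} M. Avesani, A. Bonisoli, and G. Mazzuoccolo, A family of multigraphs with large palette index, {\it Ars Math. Contemp.} 17 (2019), 115--124.

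\bibitem{AZ} M. Axenovich and M. Zheng, Interval colorings of graphs -- coordinated and unstable no-wait schedules, arXiv:2205.05947.

\bibitem{BBM} A. Bonisoli, S. Bonvicini, and G. Mazzuoccolo, On the palette index of a graph: the case of trees, {\it Lect. Notes Semin. Interdiscip. Mat.} 14 (2017), 49--55.

\bibitem{BM} S. Bonvicini and G. Mazzuoccolo, Edge-colorings of 4-regular graphs with the minimum number of palettes, {\it Graphs Combin.} 32 (2016), 1293--1311.

\bibitem{CP} C. J. Casselgren and P. A. Petrosyan, Some results on the palette index of graphs, {\it Discrete Math. Theor. Comput. Sci.} 21(3) (2019), \#11.

\bibitem{FF} L. R. Ford and D. R. Fulkerson, {\it Flows in Networks}, Princeton University Press, 1962.

\bibitem{G} H. N. Gabow, Using Euler partitions to edge color bipartite multigraphs, {\it Internat. J. Comput. Inform. Sci.} 5 (1976), 345--355.

\bibitem{HS} D. G. Harris and A. Srinivasan, The Moser--Tardos framework with partial resampling, {\it J. ACM} 66 (2019), arXiv:1406.5943.

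\bibitem{HH} M. Hor\v{n}\'ak and J. Hud\'ak, On the palette index of complete bipartite graphs, {\it Discuss. Math. Graph Theory} 38 (2018), 463--476.

\bibitem{HKMW} M. Hor\v{n}\'ak, R. Kalinowski, M. Meszka, and M. Wo\'zniak, Minimum number of palettes in edge colorings, {\it Graphs Combin.} 30 (2014), 619--626.

\bibitem{MMT} D. Mattiolo, G. Mazzuoccolo, and G. Tabarelli, Graphs with large palette index, {\it Discrete Math.} 345 (2022), arXiv:2107.03827.

\bibitem{MD} N. S. Mendelsohn and A. L. Dulmage, Some generalizations of the problem of distinct representatives, {\it Canad. J. Math.} 10 (1958), 230--241.

\bibitem{NZ} N. Nisan and D. Zuckerman, Randomness is linear in space, {\it J. Comput. System Sci.} 52 (1996), 43--52.

\bibitem{dW} D. de Werra, Equitable colorations of graphs, {\it Rev. Fran\c{c}aise Informat. Recherche Op\'erationnelle} 5 (1971), 3--8.

\end{thebibliography}

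\end{document}
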